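\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}

\begin{document}

\title{A Positive Proportion of Residue Classes\\ Have Tardy Totients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $N(a,m)$ for the least $n$ with $\phi(n)\equiv a\pmod m$.
Friedlander and Luca constructed a sequence of classes along which
$N(a,m)$ outgrows every power of $m$. We prove that a little more than
one per cent of all residue classes behave in this way, and that almost
all of these satisfy $N(a,m)=m^{(\log m)^{\kappa+o(1)}}$, where
$\kappa=1-\log(e-1)$. Moreover, every modulus divisible by $4$ and by two
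odd primes has a class with $N(a,m)\ge m^{c\log R/\log\log R}$, where $R$
is the radical of $m$. For almost all multiples of $4$ the exponent can
be raised to $(\log m)^{1+\kappa+o(1)}$. All the results are
unconditional.
\end{abstract}

\section{Introduction}

A {\it totient} is a value of Euler's function $\phi$. The only odd
totient is $1$, so in asking which residue classes contain totients one
may confine attention to classes containing even numbers. By a theorem of
Dence and Pomerance \cite{DP}, the presence of a multiple of $4$
guarantees infinitely many totients. The remaining classes have $4\mid m$
and $a\equiv 2\pmod 4$. Ford, Konyagin and Pomerance \cite{FKP} showed
that these are governed by the congruence $u^k-u^{k-1}\equiv a\pmod m$,
and that some of them contain no totient.

\medskip

When the class $a\pmod m$, with $m\ge 2$, does contain a totient, we let
$N(a,m)$ be the least $n$ for which $\phi(n)$ lies in it, and put
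$$
A(a,m)=\frac{\log N(a,m)}{\log m}.
$$
Friedlander and Shparlinski \cite{FS} began the study of this quantity.
Following work of Garaev \cite{Ga} and of Cilleruelo and Garaev
\cite{CG}, Jha \cite{J} proved that $A(a,m)\le 2+o(1)$ when
$\gcd(2a,m)=1$. It was asked in \cite{FS} whether $A(a,m)$ is bounded
over all classes for which it is defined. Friedlander and Luca \cite{FL}
showed that it is not. For a sequence of moduli $m=12p$, with $p$
selected by the Chebotarev theorem, they found classes with
$$
A(a,m)\gg(\log\log m/\log\log\log m)^{1/2}.
$$
On the Generalized Riemann Hypothesis they obtained
$A(a,m)\gg(\log m/\log\log m)^{1/2}$.

\medskip

Their construction does not say how often totients are tardy, how tardy
they usually are, or which moduli are affected. These are the questions
we take up. We say that a set of residue classes has {\it density}
$\delta$ if it contains $(\delta+o(1))x^2/2$ of the classes $a\pmod m$
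with $1\le a\le m\le x$. Let $\cT$ be the set of classes which contain a
totient and satisfy
\begin{equation}
\label{eq:T}
4\mid m,\qquad a\equiv 2\pmod 4,\qquad \gcd(a+1,m)>1.
\end{equation}
Outside $\cT$, Linnik's theorem gives an absolute bound for $A(a,m)$
(Lemma~\ref{lem:1} below). We show that almost every class in $\cT$ is
tardy, and we find the order of $A(a,m)$. Let $\omega(m)$ count the
distinct prime factors of $m$, and put
$$
\beta=\frac{e}{e-1},\qquad \kappa=\log\beta=0.45867\ldots.
$$

\begin{thm}
\label{thm:1}
The set $\cT$ has a density $\delta$, and $0.0103<\delta<0.0119$. Apart
from a set of density zero, the classes in $\cT$ satisfy
\begin{equation}
\label{eq:main}
\beta^{\omega(m)}(\log\log m)^{-1/2}\le A(a,m)\le
\beta^{\omega(m)}(\log\log m)^{1/4}
\end{equation}
and
$$
N(a,m)=m^{(\log m)^{\kappa+o(1)}}.
$$
Furthermore, as $x\to\infty$, the distribution of
$$
\frac{\log A(a,m)-\kappa\log\log m}{\kappa\sqrt{\log\log m}}
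$$
over the classes in $\cT$ with $m\le x$ tends to the standard normal law.
\end{thm}

Our other results concern $A(m)=\max_a A(a,m)$, the maximum being over
the classes that contain a totient. The first holds for each individual
modulus. For $m=12p$, with any prime $p>3$, it gives unconditionally the
square of the exponent which was obtained in \cite{FL} under the
Generalized Riemann Hypothesis.

\begin{thm}
\label{thm:2}
Let $m$ be divisible by $4$ and by at least two distinct odd primes, and
let $R$ be the product of the primes dividing $m$. Then
$$
\frac{\log R}{\log\log R}\ll A(m)\ll R^4,
$$
with absolute implied constants. In particular, along any sequence of
such moduli, $A(m)\to\infty$ if and only if $R\to\infty$.
\end{thm}

Neither hypothesis can be dropped. If $4\nmid m$, then no class satisfies
\eqref{eq:T}. If $m=4p$ with $p\equiv 1\pmod 3$, then the one class
satisfying \eqref{eq:T} contains $\phi(r^2)$ for a prime $r\le m^{O(1)}$,
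because $u^2-u+1$ has a root modulo $p$. In both cases $A(m)\ll 1$. For
most moduli we gain a further power of $\log m$.

\begin{thm}
\label{thm:3}
For all but $o(x)$ of the multiples $m\le x$ of $4$, we have
$$
A(m)\ge\frac{\beta^{\omega(m)}\log m}{(\log\log m)^{3/2}}
=(\log m)^{1+\kappa+o(1)}.
$$
\end{thm}

We expect the exponent $1+\kappa$ to be correct. In contrast with
Theorem~\ref{thm:1}, however, we have no matching upper bound here.

\medskip

From \cite{FL} we take the idea of exploiting the independence of the
Galois groups of $X^k-X^{k-1}-a$ for different $k$, and that of
discarding the classes reached by high powers of small primes. We fix the
prime and vary $a$, so that Weil's theorem replaces the Chebotarev
theorem, as in the work of Birch and Swinnerton-Dyer \cite{BS} and Cohen
\cite{Co} on value sets. Each large prime factor of $m$ then leaves a
proportion $1-1/e$ of the exponents $k$ available, which explains the
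constant $\beta$. For the upper bound in \eqref{eq:main} we must also
handle prime factors which are too small, compared with $k$, for this
method. We do so with a large sieve inequality in the exponent $k$
(Lemma~\ref{lem:4}).

\section{Proof of Theorem \ref{thm:1}}

Put $f_k(X)=X^k-X^{k-1}$. We call an integer $k\ge1$ {\it admissible} for
$a\pmod m$ if $f_k(u)\equiv a\pmod m$ for some $u$ coprime to $m$. This
depends only on $k$ modulo $\phi(m)$, and can be tested one prime power
at a time. If $k\ge2$ and the modulus is prime, the coprimality condition
may be ignored, since $f_k(0)=f_k(1)$. We use two facts about integers
$a\equiv2\pmod4$, both from \cite[Lemmas 1 and 3]{FKP}.
\begin{itemize}
\item[(F1)] Every $k$ is admissible for $a$ modulo every power of $2$.
\item[(F2)] If $4\mid m$ and $a\pmod m$ contains a totient but has no
admissible exponent, then $a\equiv p-1\pmod m$ for some prime $p\mid m$.
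\end{itemize}

The first lemma relates $A(a,m)$ to the least admissible exponent. Part
(ii) is a quantitative form of the theorem of \cite{DP}.

\begin{lem}
\label{lem:1}
{\rm (i)} If $k$ is admissible for $a\pmod m$, then this class contains a
totient and $A(a,m)\ll k$. If $\gcd(a-1,m)=1$, then $k=\phi(m)$ is
admissible.

{\rm (ii)} If a class outside $\cT$ contains a totient, then
$A(a,m)\ll1$.

{\rm (iii)} Let $4\mid m$ and $2\le L\le(\log m)^2$. Consider the classes
satisfying \eqref{eq:T} for which each $k\in[2,L]$ is inadmissible modulo
some prime factor of $m$. Only $O(m^{1/7}(\log m)^3)$ of them contain a
value $\phi(n)$ with $n\le m^{L/7}$.
\end{lem}

\begin{proof}
(i) By Linnik's theorem in the form given in \cite{HB}, each reduced
class $u\pmod m$ contains a prime $r\ll m^{5.5}$, and
$\phi(r^k)=f_k(r)$. For the second assertion take
$u\equiv(1-a)^{-1}\pmod m$.

(ii) If the class has no even member, then $N(a,m)=1$. If
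$\gcd(a+1,m)=1$, then $k=1$ is admissible. In all other cases the class
contains a multiple of $4$, so we may assume that $4\mid a$. Put $M=4m$,
and let $j=2$ if $a\equiv2\pmod3$ and $j=1$ otherwise. Choose
$u\equiv3\pmod4$ such that $f_j(u)\not\equiv0,-a\pmod p$ for each odd
prime $p\mid M$. This is possible because $u\equiv2$ works for $p=3$,
while at most four residues are excluded for $p\ge5$. Then $f_j(u)/2$ is
coprime to $M$, and
$$
v\equiv1+(a/2)(f_j(u)/2)^{-1}\pmod M
$$
satisfies $\gcd(uv,M)=1$ and $f_j(u)(v-1)\equiv a\pmod M$. Lifting $u$
and $v$ to distinct classes modulo $2M$, we find distinct primes
$r_1,r_2\ll m^{5.5}$ with $\phi(r_1^jr_2)\equiv a\pmod m$.

(iii) As $\phi(n)\equiv2\pmod4$, we have $n=4$, $r^k$ or $2r^k$ with $r$
an odd prime. The range $2\le k\le L$ is excluded by hypothesis. If
$k=1$, then $r\equiv a+1\pmod m$, so $r\mid m$ by \eqref{eq:T}. If $k>L$,
then $r\le m^{1/7}$ and $k\le(\log m)^3$. This leaves at most
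$1+\omega(m)+m^{1/7}(\log m)^3$ values of $\phi(n)$.
\end{proof}

For a prime $p$ and $k\ge2$, let $\rho_k=\rho_{k,p}(a)$ be the number of
$u\in\F_p$ with $f_k(u)=a$. Thus $k$ is admissible modulo $p$ exactly
when $\rho_k>0$. The symbols $\Prob$ and $\E$ refer to a uniformly
distributed residue $a$. For all $p$ and $k$,
\begin{equation}
\label{eq:second}
\E\rho_k=1,\qquad \E\rho_k^2\le2.
\end{equation}
The first statement is clear. For the second we count the solutions of
$f_k(u)=f_k(v)$, as in \cite[Lemma 4]{FKP}. There are $p+2$ with $u=v$ or
$uv=0$. The others have $u=cv$ with $c\ne0,1$ and $v(c^k-1)=c^{k-1}-1$.
Since $c^k$ and $c^{k-1}$ are not both $1$, each $c$ gives at most one
$v$.

When $p$ is large compared with $k$ we can compute joint moments as well.
Write $(y)_j=y(y-1)\cdots(y-j+1)$.

\begin{lem}
\label{lem:2}
Let $K\ge2$, let $t$ be a positive integer, and let $p$ be a prime with
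$p\ge K^2$ and $p>(t+4)^{2t+8}$. For $2\le k\le K$, let $t_k$ be integers
with $0\le t_k\le k$ and $\sum t_k\le t$. Then
$$
\E\prod_k(\rho_k)_{t_k}=1+O\left(tK^{t-1}p^{-1/2}\right).
$$
\end{lem}

\begin{proof}
Let $G\subseteq\prod_{2\le k\le K}S_k$ be the Galois group of
$\prod_k(f_k(X)-T)$ over $\overline{\F}_p(T)$. All ramification is tame,
since $p>K$. From $f_k'(X)=X^{k-2}(kX-k+1)$ we see that $f_k$ is
unramified away from the points $\infty$, $0$ and
$$
b_k=-(k-1)^{k-1}/k^k\ne0.
$$
Generators of inertia at these points act on the roots of $f_k(X)-T$ as a
$k$-cycle, a $(k-1)$-cycle and a transposition, respectively. The image
of $G$ in $S_k$ is therefore doubly transitive and contains a
transposition, so it is all of $S_k$.

For $k\le t+4$, the $b_k$ are distinct rational numbers, and they remain
distinct modulo $p$ because $p>(t+4)^{2t+8}$. Consider the projection of
$G$ to the product of the factors with $k\le t+4$. For each such $k$, it
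contains an element which is a transposition in the $k$th coordinate and
trivial in the others. Conjugating, we find that this projection is onto.

Now let $k>t+4$. The simple group $A_k$ is a composition factor of $G$.
It is not a composition factor of the image $G'$ of $G$ in
$\prod_{j\ne k}S_j$, because the composition factors of a subdirect
product occur among those of its factors. The kernel of $G\to G'$ is thus
a nontrivial normal subgroup of $S_k$. So it contains $A_k$, which is
$(k-2)$-transitive.

Let $\Omega$ be the set of ways of choosing, for every $k$, an ordered
list of $t_k$ distinct roots of $f_k(X)-T$, and put $n=\#\Omega\le K^t$.
We have shown that $G$ is transitive on $\Omega$. Hence the field $F$
generated over $\F_p(T)$ by the entries of one element of $\Omega$ has
degree $n$ and constant field $\F_p$. In the Riemann--Hurwitz formula for
its genus $g$, the points $0$ and $\infty$ contribute at most $n-1$ each.
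At any other branch point $b$, inertia is generated by an involution, the
product of one transposition from each $S_k$ with $b_k=b$. Its
contribution is half the number of points of $\Omega$ that it moves. A
transposition in $S_k$ moves at most $2t_kn/k$ points, so
$$
2g\le\sum_k t_kn/k\le tK^{t-1}.
$$
By Weil's theorem \cite[Theorem 5.2.3]{St}, the number of rational places
of $F$ differs from $p+1$ by at most $2g\sqrt p$. Exactly
$\prod_k(\rho_k(a))_{t_k}$ of them lie above $T=a$, unless $a$ is $0$,
$\infty$ or a $b_k$ with $t_k>0$. These exceptional points cause an error
$O(tn)$, which is $O(tK^{t-1}\sqrt p)$.
\end{proof}

Let $\gamma_k=\sum_{j=0}^k(-1)^j/j!$ be the proportion of permutations in
$S_k$ with no fixed point. For $k\ge2$ we have $\gamma_k\ge1/3$ and
$\gamma_k=1/e+O(1/k!)$.

\begin{lem}
\label{lem:3}
Let $K$, $t$ and $p$ be as in Lemma \ref{lem:2}, and let $\cS$ be a set
of $s$ integers in $[2,K]$. Then
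$$
\Prob(\rho_k=0\ \text{for all}\ k\in\cS)=\prod_{k\in\cS}\gamma_k+
O\left(\frac{s^t}{t!}+\frac{e^stK^{t}}{\sqrt p}\right).
$$
\end{lem}

\begin{proof}
Put $U=\sum_{k\in\cS}\rho_k$. Let $V$ be the total number of fixed points
of independent uniform permutations in $S_k$, one for each $k\in\cS$. The
$j$th factorial moment of the number of fixed points in $S_k$ is $1$ for
$j\le k$. For $j>k$ it vanishes, as does $(\rho_k)_j$. Vandermonde's
identity and Lemma \ref{lem:2} therefore give, for $j\le t$,
$$
\E\binom Uj=\left(1+O\left(tK^tp^{-1/2}\right)\right)\E\binom Vj,
\qquad \E\binom Vj\le\frac{s^j}{j!}.
$$
Now apply to both $U$ and $V$ the Bonferroni inequality
$|{\bf 1}_{U=0}-\sum_{j<t}(-1)^j\binom Uj|\le\binom Ut$.
\end{proof}

Lemma \ref{lem:2} gives no information once the exponents exceed
$\sqrt p$. The next lemma supplies a weaker kind of independence which
persists in that range. Its proof averages over dilations by small
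primes, in the spirit of K\'atai's orthogonality criterion \cite{Ka}.

\begin{lem}
\label{lem:4}
Let $0<\eta\le1/4$, let $p$ be a prime, and let $\cK$ be an arithmetic
progression of $H$ integers $k\ge2$ with common difference $D$. Assume
that either
\begin{itemize}
\item[{\rm (a)}] $\max\cK\le p^{1/2-\eta}$, or
\item[{\rm (b)}] $H\ge p^{1/2+\eta}$ and $\gcd(D,p-1)\le p^{1/8}$.
\end{itemize}
Then, for all complex numbers $w_k$,
$$
\E\Big|\sum_{k\in\cK}w_k(\rho_k-1)\Big|^2\ll_\eta
\left(1+Hp^{-\eta/4}\right)\sum_{k\in\cK}|w_k|^2.
$$
\end{lem}

\begin{proof}
Normalize so that $\sum|w_k|^2=1$, and call the left side $Q$. By
\eqref{eq:second} we have $\E(\rho_k-1)^2\le1$. Hence $Q\le H$, and we
may assume that $p$ is large in terms of $\eta$. In case (a), Lemma
\ref{lem:2} with $t=2$ gives $\E(\rho_k-1)(\rho_{k'}-1)\ll p^{-\eta}$ for
$k\ne k'$, which suffices.

Assume (b). For a nonprincipal character $\chi$ modulo $p$, put
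$$
J_k(\chi)=\sum_{a\ne0}\chi(a)(\rho_k(a)-1)
=\sum_{u\ne0}\chi(u)^{k-1}\chi(u-1).
$$
Up to sign this is a Jacobi sum, so $|J_k(\chi)|\le\sqrt p$. Also
$\rho_k(0)-1=1$ and $\sum_{a\ne0}(\rho_k(a)-1)=-1$. Parseval's identity
on $\F_p^\times$ gives
$$
Q\le\frac{2H}p+\frac1{p(p-1)}\sum_{\chi\ne\chi_0}
\Big|\sum_kw_kJ_k(\chi)\Big|^2.
$$
Each term of the sum over $\chi$ is at most $Hp$. There are at most
$\tau(p-1)p^{7/8}$ characters of order at most $p^{7/8}$, where $\tau$ is
the divisor function, and they contribute $O(Hp^{-1/16})$ to $Q$. Let
$\cX$ be the set of the other characters.

Let $\cH$ be the set of primes $h\le p^{\eta/3}$ not dividing $p-1$, so
that $\#\cH\ge p^{\eta/4}$. Each map $\chi\mapsto\chi^h$ with $h\in\cH$
permutes $\cX$. It is therefore enough to prove that
\begin{equation}
\label{eq:block}
\sum_{h\in\cH}\Big|\sum_kw_kJ_k(\chi^h)\Big|^2\ll_\eta Hp
\qquad(\chi\in\cX),
\end{equation}
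and then to sum over $\chi$ and divide by $\#\cH$. The left side of
\eqref{eq:block} is at most the largest eigenvalue of the Hermitian
matrix with entries
$$
G_{h,h'}=\sum_{k\in\cK}J_k(\chi^h)\overline{J_k(\chi^{h'})},
$$
and so is at most $\max_h\sum_{h'}|G_{h,h'}|$. Clearly $G_{h,h}\le Hp$.

For $h\ne h'$, expand the two Jacobi sums, with variables $u$ and $v$.
The substitution $u=cy^{h'}$, $v=y^h$ is a bijection of
$(\F_p^\times)^2$, and it yields
$$
G_{h,h'}=\sum_{c\ne0}\Big(\sum_{k\in\cK}\chi^h(c)^{k-1}\Big)
\sum_{y\ne0}\chi\left((cy^{h'}-1)^h(y^h-1)^{h'(p-2)}\right).
$$
The polynomials $cy^{h'}-1$ and $y^h-1$ are squarefree and of different
degrees, so one has a root which the other lacks. In the argument of
$\chi$, this root has multiplicity $h$ or $h'(p-2)$, which is coprime to
the order of $\chi$. By Weil's bound \cite[Theorem 5.41]{LN}, the sum
over $y$ is at most $(h+h')\sqrt p$ in absolute value.

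Next, $\chi^{hD}$ has order $n>p^{3/4}$, and takes each $n$th root of
unity as a value $(p-1)/n$ times. Summing the geometric progressions, we
get
$$
\sum_{c\ne0}\Big|\sum_{k\in\cK}\chi^h(c)^{k-1}\Big|
\ll\frac pn(H+n\log n)\ll Hp^{1/4}+p\log p\ll Hp^{1/2-\eta}\log p.
$$
Thus $G_{h,h'}\ll Hp^{1-2\eta/3}\log p$. Since $\#\cH\le p^{\eta/3}$, we
obtain \eqref{eq:block}.
\end{proof}

We turn to the theorem itself. Let $x$ be large, and put
$$
\cL=\log\log x,\qquad Y=\exp\left(\cL(\log\cL)^2\right).
$$
Call a prime {\it large} if it exceeds $Y$. Let $\nu$ be the number of
large prime factors of $m$, and let $\mu=\omega(m)-\nu$. We say that
$m\le x$ is {\it regular} if
$$
m>x/\cL,\qquad|\omega(m)-\cL|\le\cL^{2/3},\qquad\mu\le1.05\log\cL.
$$
Since $\log\log Y\sim\log\cL$, the Tur\'an--Kubilius inequality shows
that all but $o(x)$ of the $m\le x$ are regular. For such $m$, as
$\log(2/\beta)=0.23447\ldots$, we have
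\begin{equation}
\label{eq:mu}
\beta^{\omega(m)}=(\log x)^{\kappa+o(1)},\qquad
\beta^\mu\le\cL^{0.482},\qquad(2/\beta)^\mu\le\cL^{0.247}.
\end{equation}

Apply Lemma \ref{lem:3} to a large prime, with $K=(\log x)^2$,
$t=\lceil\log\cL\rceil$ and $s\le2$. The error term is $O(\cL^{-2})$.
Hence $\Prob(\rho_k>0)\le3/4$ for $2\le k\le(\log x)^2$, while for
distinct $k,k'\in[\cL,(\log x)^2]$,
\begin{equation}
\label{eq:pair}
\Prob(\rho_k>0)=\beta^{-1}+O(\cL^{-2}),\qquad
\Prob(\rho_k\rho_{k'}>0)=\beta^{-2}+O(\cL^{-2}).
\end{equation}
The residues of $a$ modulo distinct primes are independent. So if $m$ is
regular and $L\le(\log x)^2$, the expected number of $k\in[2,L]$ which
are admissible modulo every large prime factor of $m$ is
\begin{equation}
\label{eq:first}
\ll L\beta^{-\nu}+\cL(3/4)^\nu=L\beta^{-\nu}+o(1).
\end{equation}
The same bound holds if one of the large primes is left out.

\medskip

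{\it The lower bound.} Let $m$ be a regular multiple of $4$, and take
$L=\beta^{\omega(m)}\cL^{-0.49}$. By \eqref{eq:mu}, the quantity
\eqref{eq:first} is $o(1)$. Thus, for all but $o(m)$ classes $a\pmod m$,
each $k\in[2,L]$ is inadmissible modulo some prime factor of $m$. By
Lemma \ref{lem:1}(iii), all but $o(m)$ of the classes in $\cT$ with
modulus $m$ have $A(a,m)>L/7$. This gives the first inequality in
\eqref{eq:main}.

\medskip

{\it The upper bound.} Fix $0<\varepsilon<1/2$. Let $z$ be large in terms
of $\varepsilon$, and $x$ large in terms of both. Let $d=d(m)$ be the
largest divisor of $m$ composed of primes $p\le z$, and put $D=\phi(d)$.
Write $\omega(m;p)$ for the number of prime factors of $m$ below $p$. We
claim that all but $O(\varepsilon x)$ of the $m\le x$ have the following
properties.
\begin{itemize}
\item[(P1)] No prime factor of $m$ lies in
$[(\log x)^{2\kappa(1-\varepsilon)},(\log x)^{2\kappa(1+\varepsilon)}]$.
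\item[(P2)] If $p\mid m$ and $p>z$, then $p^2\nmid m$ and
$2^{\omega(m;p)}\le(\log p)^3$.
\item[(P3)] We have $d\le z^{\log\log\log z}$.
\item[(P4)] If $p\mid m$ and $p>z$, then $\gcd(D,p-1)\le p^{1/8}$.
\end{itemize}
For (P1) this follows from Mertens' theorem. For (P2), we have
$$
\sum_{m\le x,\ p\mid m}2^{\omega(m;p)}\le
\frac xp\prod_{q<p}\left(1+\frac1q\right)\ll\frac{x\log p}p,
$$
the product being over primes, so there are
$O(x\sum_{p>z}p^{-1}(\log p)^{-2})$ exceptions. For (P3), use
$\sum_{m\le x}\log d(m)\ll x\log z$. Finally, fix one of the finitely
many $d$ allowed by (P3). A prime violating (P4) satisfies
$p\equiv1\pmod b$ and $p<b^8$ for some $b\mid D$ with $b>z^{1/8}$. There
are finitely many such primes $p>z$, and each divides a limiting
proportion $1/p$ of the integers $m$ with $d(m)=d$. The limiting
proportion violating (P4) is therefore
$$
\ll\sum_{b\mid D,\ b>z^{1/8}}\frac{\log b}b\ll\tau(D)z^{-1/8}\log z.
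$$
By (P3) and the maximal order of $\tau$, we have $\tau(D)\le z^{o(1)}$ as
$z\to\infty$. The claim follows.

\medskip

Fix a regular $m$ satisfying (P1)--(P4), and a residue of $a$ modulo $d$
for which some exponent $k_0$ is admissible. By (P2), the rest of $a$ is
described by its residues modulo the prime factors $p>z$ of $m$, and we
choose these independently and uniformly. Put
$$
K=\beta^{\omega(m)}\cL^{0.248},\qquad
\cK=\{K<k\le2K:\ k\equiv k_0\!\!\pmod D\},\qquad H=\#\cK.
$$
Every $k\in\cK$ is admissible modulo $d$, and $H\asymp_zK$ by (P3). We
shall show that, with probability $1-O(\varepsilon)$, some $k\in\cK$ is
admissible modulo $m$.

Let $p_1<\cdots<p_s$ be the prime factors of $m$ in $(z,Y]$, so that
$s\le\mu$. Both $H$ and $K$ are $(\log x)^{\kappa+o(1)}$. Hence, by (P1)
and (P4), Lemma \ref{lem:4} applies to each $p_i$ with
$\eta=\varepsilon/4$. Define
$$
W_{k,i}=\prod_{j\le i}\rho_{k,p_j}(a),\qquad
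Z_i=\frac1H\sum_{k\in\cK}W_{k,i}\qquad(0\le i\le s).
$$
Then $Z_0=1$, and $\E W_{k,i}^2\le2^i$ by \eqref{eq:second}. Given the
residues modulo $p_1,\ldots,p_{i-1}$, the increment
$$
Z_i-Z_{i-1}=\frac1H\sum_{k\in\cK}W_{k,i-1}(\rho_{k,p_i}-1)
$$
has mean zero. So the increments are orthogonal, and Lemma \ref{lem:4}
with $w_k=W_{k,i-1}$ gives
$$
\E(Z_s-1)^2\ll_\varepsilon\sum_{i=1}^s2^{i-1}
\left(H^{-1}+p_i^{-\varepsilon/16}\right)
\ll_\varepsilon\frac{2^\mu}H+z^{-\varepsilon/20}.
$$
In the last step we used $2^{i-1}\le2^{1-i}(\log p_i)^6$, which follows
from (P2). Since $2^\mu/H=o(1)$ and $z$ is large, Chebyshev's inequality
gives $Z_s\ge1/2$ with probability at least $1-\varepsilon$. By Markov's
inequality, $\sum_kW_{k,s}^2\le2^sH/\varepsilon$ with probability at
least $1-\varepsilon$. When both events occur, Cauchy's inequality shows
that the set $\cB=\{k\in\cK:W_{k,s}>0\}$ has at least
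$\varepsilon2^{-s-2}H$ elements. By \eqref{eq:mu}, the number
$M=\beta^{-\nu}\#\cB$ then satisfies
$$
M\gg_{\varepsilon,z}\cL^{0.248}(\beta/2)^\mu\ge\cL^{0.001}.
$$

Fix such residues modulo $p_1,\ldots,p_s$, and let $X$ count the
$k\in\cB$ which are admissible modulo every large prime factor of $m$. As
$\nu\le2\cL$, we get from \eqref{eq:pair} that $\E X\sim M$ and
$\E X(X-1)\sim M^2$. Since $M\to\infty$, it follows that
$\Prob(X=0)=o(1)$. Any $k$ counted by $X$ is admissible modulo $m$. By
Lemma \ref{lem:1}(i), with probability $1-O(\varepsilon)$ the class
$a\pmod m$ contains a totient and has $A(a,m)\ll K$. For large $x$, this
implies the second inequality in \eqref{eq:main}.

\medskip

{\it The density and the limit law.} Let $\cT_z$ be the set of classes
with $4\mid m$, $a\equiv2\pmod4$ and $\gcd(a+1,d)>1$ which have an
admissible exponent modulo $d=d(m)$. We have just proved that, apart from
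a set of upper density $O(\varepsilon)$, the classes in $\cT_z$ belong to
$\cT$ and satisfy the second inequality in \eqref{eq:main}. Conversely,
for a class in $\cT\setminus\cT_z$, either $\gcd(a+1,m)$ has a prime
factor exceeding $z$, or no exponent is admissible modulo $m$. By (F2),
such classes have upper density $O(1/z)$.

The proportion of the classes modulo $m$ which lie in $\cT_z$ depends
only on $d(m)$. Each set $\{m:d(m)=d\}$ is periodic, and the upper
density of the $m$ with $d(m)>B$ tends to zero as $B\to\infty$. Hence
$\cT_z$ has a density. Letting $\varepsilon\to0$, we conclude that $\cT$
has a density $\delta$, and that \eqref{eq:main} holds for almost all of
its classes.

By Lemma \ref{lem:1}(i), the set $\cT$ contains every class which
satisfies \eqref{eq:T} and $\gcd(a-1,m)=1$. The first two conditions in
\eqref{eq:T} have density $1/16$. For an odd prime $p$, the conditions
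$p\mid\gcd(a+1,m)$ and $p\mid\gcd(a-1,m)$ are incompatible, and each has
density $p^{-2}$. Sieving, we obtain
$$
\frac8{\pi^2}-\prod_{p>2}\left(1-\frac2{p^2}\right)\le16\delta\le
1-\frac8{\pi^2}.
$$
The two sides are $0.1653\ldots$ and $0.1894\ldots$, which gives the
stated bounds on $\delta$.

Lastly, the indicator function of $\{m:d(m)=d\}$ is a finite signed sum
of indicator functions of sets $\{m:b\mid m\}$, and
$\omega(bn)=\omega(n)+O_b(1)$. So the Erd\H os--Kac theorem \cite{EK} and
partial summation show that $(\omega(m)-\log\log m)/\sqrt{\log\log m}$
has the standard normal limit law on $\cT_z$. Letting $\varepsilon\to0$,
the same holds on $\cT$. By \eqref{eq:main}, almost all classes in $\cT$
satisfy
$$
\log A(a,m)=\kappa\,\omega(m)+O(\log\log\log m),
$$
and the remaining assertions follow. \qed

\medskip

{\bf Remark.} The powers of $\log\log m$ in \eqref{eq:main} come from the
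prime factors $p\le Y$. For these, \eqref{eq:second} shows that $f_k$
takes at least $p/2$ values, but we have no asymptotic formula for the
number of values when $k$ is comparable with $p$. Compare
\cite[Remark 2]{FKP}.

\section{Proof of Theorem \ref{thm:2}}

For the lower bound we share out the small exponents among the prime
factors of $m$. The next lemma says how many exponents one prime can
exclude.

\begin{lem}
\label{lem:5}
There is an absolute constant $C\ge2$ with the following property. Let
$L\ge C$, let $p>L+2$ be prime, and let $\cS$ be a set of at most
$\max\{1,\log p/(C\log L)\}$ integers in $[2,L]$. Then there are at least
$p^{1/3}$ residues $a\not\equiv1\pmod p$ for which no member of $\cS$ is
admissible.
\end{lem}

\begin{proof}
Put $s=\#\cS$. By \cite[Lemma 4]{FKP}, if $p\ge5$ and $2\le k\le p-2$,
then $f_k$ omits more than $\sqrt{p/2}$ values modulo $p$. This settles
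the case $s\le1$. Otherwise we have $p\ge L^{Cs}$ and $s\le L$. Take
$t=C_1s$, where $C_1$ is a large absolute integer, and choose $C$ large
in terms of $C_1$. Then Lemma \ref{lem:3} applies with $K=L$. Its main
term is at least $3^{-s}$. Since $s^t/t!\le(e/C_1)^{C_1s}$, its error
term is at most $3^{-s}/2$. Hence there are at least
$3^{-s}p/2-1\ge p^{1/3}$ suitable residues.
\end{proof}

The $\phi(m)$ classes with $\gcd(a+1,m)=1$ all contain totients, so
$A(m)\ge\log\phi(m)/\log m\gg1$. We may therefore assume that $R$ is
large. Put
$$
L=\frac{\log R}{6C\log\log R},
$$
and let $q$ be the least odd prime factor of $m$. By hypothesis,
$q\le\sqrt R$. The primes $p\mid m$ with $p\ne q$ and $p>L+2$ thus
satisfy
$$
\sum\log p\ge\tfrac12\log R-O(L)\ge\tfrac13\log R.
$$
Lemma \ref{lem:5} allows each of them at least $\log p/(2C\log L)$
exponents, which makes at least $L$ in total. So we can partition the
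integers of $[2,L]$ into sets $\cS_p$, one for each of these primes, to
which the lemma applies. Put $\cS_p=\emptyset$ for the other odd primes
$p\mid m$ with $p\ne q$.

We require that $a\equiv2\pmod4$ and $a\equiv-1\pmod q$. For each odd
prime $p\mid m$ with $p\ne q$, we require that $a\not\equiv1\pmod p$ and
that no member of $\cS_p$ be admissible modulo $p$. The number of such
classes modulo $m$ is at least
\begin{equation}
\label{eq:count}
\frac m{4q}\prod_{p\mid m,\ p\ne2,q}p^{-2/3}\ge
\frac14\left(\frac mq\right)^{1/3}\ge\frac{m^{1/6}}4.
\end{equation}
They satisfy \eqref{eq:T}, and they contain totients because
$\gcd(a-1,m)=1$. By Lemma \ref{lem:1}(iii), at least one of them has
$A(a,m)>L/7$, as required.

\medskip

For the upper bound, Lemma \ref{lem:1}(ii) and (F2) allow us to assume
that $a\equiv2\pmod4$ and that $a=f_k(u)$ for some $k\ge1$ and some
integer $u$ coprime to $m$. By Lemma \ref{lem:1}(i), it is enough to find
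an admissible exponent not exceeding $R^4$.

Let $p\mid m$ be an odd prime, and let $v_p$ be the $p$-adic valuation.
Put $j=v_p(\phi(R))$ and $J=j+1$. We claim that there are a positive
integer $k_p\equiv k\pmod{(p-1)p^j}$ and an integer $u_p\equiv u\pmod p$
such that
\begin{equation}
\label{eq:hensel}
\sigma:=v_p\big(k_p(u_p-1)+1\big)\le J,\qquad
f_{k_p}(u_p)\equiv a\pmod{p^{2\sigma+1}}.
\end{equation}
If $v_p(k(u-1)+1)\le J$, take $k_p=k$ and $u_p=u$. Otherwise $k$, $u-1$
and $a$ are all coprime to $p$. Put $w=v_p(u^{p-1}-1)\ge1$.

If $w>j$, take $u_p=u$ and $k_p=k+(p-1)p^j$. Then $\sigma=j$ and
$u^{k_p-k}\equiv1\pmod{p^{2j+1}}$, so \eqref{eq:hensel} holds.

If $w\le j$, take $u_p=u+p^J$. Since $f_k'(u)=u^{k-2}(k(u-1)+1)$,
Taylor's formula gives $f_k(u_p)\equiv a\pmod{p^{2J}}$. Also
$v_p(u_p^{p-1}-1)=w$, so that $v_p(u_p^h-1)=2J$ for $h=(p-1)p^{2J-w}$.
Hence some $k_p=k+ih$ with $0\le i<p$ satisfies
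$f_{k_p}(u_p)\equiv a\pmod{p^{2J+1}}$. As $2J-w>J$, we have $\sigma=J$.
This proves the claim.

The conditions \eqref{eq:hensel} depend only on $k_p$ modulo
$(p-1)p^{2J}$, and $\sigma=v_p(f_{k_p}'(u_p))$. By Hensel's lemma, every
positive integer congruent to $k_p$ modulo $(p-1)p^{2J}$ is admissible
for $a$ modulo all powers of $p$. The congruences
$$
k'\equiv k\pmod{\phi(R)},\qquad
k'\equiv k_p\pmod{p^{2v_p(\phi(R))+2}}\quad(p\mid m,\ p>2)
$$
are compatible, and all their moduli divide $\phi(R)^2R^2$. They
therefore have a solution with $1\le k'\le R^4$. In view of (F1), this
$k'$ is admissible modulo $m$. \qed

\section{Proof of Theorem \ref{thm:3}}

Here most of the large primes thin out the exponents, and the largest one
excludes those that are left. We keep the notation $\cL$, $Y$, $\nu$ of
Section 2. Discarding $o(x)$ moduli, we may assume that $m$ is regular,
that it has an odd prime factor $q\le Y$, and that its largest prime
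factor $P$ exceeds $x^{1/\log\cL}$. Put
$$
L=\beta^{\omega(m)}(\log x)\cL^{-1.49},
$$
so that $L\le(\log m)^2$ for large $x$.

Choose $a$ at random modulo the large prime factors of $m$ other than
$P$, and let $\cS$ be the set of $k\in[2,L]$ which are admissible modulo
all of them. By \eqref{eq:first} and \eqref{eq:mu},
$$
\E\,\#\cS\ll(\log x)\cL^{-1.008}.
$$
Hence, with probability $1-o(1)$, we have $\#\cS\le(\log x)\cL^{-1.004}$
and $a\not\equiv1$ modulo each of these primes. In that event
$\#\cS\le\log P/(C\log L)$, since $\log L\le2\cL$. Lemma \ref{lem:5} then
gives at least $P^{1/3}$ residues $a\not\equiv1\pmod P$ for which no
member of $\cS$ is admissible.

Finally, require that $a\equiv2\pmod4$, that $a\equiv-1\pmod q$, and that
$a\not\equiv1$ modulo the remaining odd prime factors of $m$. Counting as
in \eqref{eq:count}, we obtain at least $m^{1/6}/8$ classes. They satisfy
\eqref{eq:T} and contain totients. For each of them, every $k\in[2,L]$ is
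inadmissible modulo some prime factor of $m$. Lemma \ref{lem:1}(iii) now
gives $A(m)>L/7$, which exceeds the asserted bound when $x$ is large.
\qed

\end{document}
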